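\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\n}{\mathbf n}
\newcommand{\Min}{\mathsf{Min}}
\newcommand{\Rel}{\mathsf{Rel}}
\newcommand{\Cal}{\mathsf{Cal}}
\newcommand{\dashint}{-\!\!\!\!\!\!\int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Rounding and Paired Calibrations]{A Rounding Theorem for BV Functions and the Accuracy of Paired Calibrations}
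\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the least energy of a partition of a Lipschitz domain of $\R^n$ with prescribed boundary values is at most $C(n)$ times the best lower bound given by paired calibrations. The constant does not depend on the domain, the number of phases or the surface tensions. The main tool is a rounding theorem for vector-valued BV functions, valid in doubling metric measure spaces with a Poincar\'e inequality, whose constant is independent of the target.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We pursue two aims. The first is to show that a vector-valued BV function can be rounded to a prescribed finite set of values, with a loss in total variation which depends neither on that set nor on the target space. The second is to use this fact to decide how much of the energy of a minimal partition can be certified by calibrations.

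Let $\Omega\subset\R^n$ be a bounded Lipschitz domain, and let $(\sigma_{ij})$ be a metric on the set of phases $\{1,\dots,k\}$. Given $g:\partial\Omega\to\{1,\dots,k\}$, the minimal partition problem asks for
\begin{equation}\label{eq:problem}
\Min=\inf\sum_{i<j}\sigma_{ij}\,\Hn(\Omega\cap\partial^*E_i\cap\partial^*E_j),
\end{equation}
where $(E_1,\dots,E_k)$ runs over the partitions of $\Omega$ into sets of finite perimeter which take the boundary values $g$. This is the standard model for soap films and immiscible fluids, the numbers $\sigma_{ij}$ being the surface tensions (see \cite{AB,White}).

The classical way to bound \eqref{eq:problem} from below is due to Lawlor and Morgan \cite{LM} and to Brakke \cite{Br1}. A \emph{paired calibration} is a system of divergence-free vector fields $z_1,\dots,z_k$ with $|z_i-z_j|\le\sigma_{ij}$. By the Gauss--Green formula, the sum of the fluxes of $z_i$ through $\{g=i\}$ does not exceed the energy of any competitor. We write $\Cal$ for the best bound obtained in this way. The method proves, for instance, that the cone over the edges of a regular tetrahedron is minimising. The dual convex problem was studied in \cite{Br2}, and Chambolle, Cremers and Pock \cite{CCP} made it a basic tool of image segmentation.

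For two phases, \eqref{eq:problem} is a least gradient problem. The coarea formula turns a solution of the convex problem into a partition with the same energy, and so $\Min=\Cal$ (see \cite{Fed,MRS}). For more phases there is no such formula, and the examples and computations in \cite{Br2,CCP} show that solutions of the convex problem may be mixtures of phases. One is then led to ask how far apart the two problems can be. Lellmann, Lenzen and Schn\"orr \cite{LLS} raised the question of a priori bounds for the relaxation of \cite{CCP}. They bounded the loss, also in the presence of a bulk term, by the factor
\begin{equation}\label{eq:LLS}
2\,\frac{\max_{i\ne j}\sigma_{ij}}{\min_{i\ne j}\sigma_{ij}},
\end{equation}
adapting an argument of Kleinberg and Tardos \cite{KT}. This is the best bound in the continuous setting that we know of. It degenerates when the tensions have different orders of magnitude, and it leaves open whether the loss is bounded at all.

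The corresponding question on graphs has a longer history. There \eqref{eq:problem} is called the $0$-extension problem, and the convex problem is its earthmover relaxation \cite{CKNZ}. The ratio of the two values is $O(\log k/\log\log k)$ by \cite{CKR,FHRT}, and it is bounded on graphs which exclude a fixed minor, in particular on planar graphs \cite{CKR}. It was conjectured to be bounded in general. Karloff, Khot, Mehta and Rabani \cite{KKMR} disproved this with examples of ratio at least $c\sqrt{\log k}$. Since every finite graph can be drawn in $\R^3$, one could expect the same behaviour in \eqref{eq:problem} as soon as $n\ge3$.

We show that this does not happen. For every domain, every $k$, all surface tensions and all boundary data,
\begin{equation}\label{eq:main}
\Cal\le\Min\le C(n)\,\Cal
\end{equation}
(Theorem \ref{thm:main}). If a part of the boundary is left free, the same holds with a constant depending only on $\Omega$. For $n\ge3$ the dependence on $\Omega$ in this second statement cannot be removed (Theorem \ref{thm:free}). Our constants are very large, and for equal tensions \eqref{eq:LLS} is much better; the point of \eqref{eq:main} is its uniformity. We do not treat bulk terms or volume constraints.

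The upper bound in \eqref{eq:main} comes from a substitute for the coarea formula (Theorem \ref{thm:rounding}), which holds in every complete doubling metric measure space with a $(1,1)$-Poincar\'e inequality. Its core is a partition of the domain of a function into pieces on which the oscillation is at most $h$, with total perimeter of order $h^{-1}$ times the variation. On general graphs such partitions lose a logarithm. We avoid the loss by a self-improvement argument. Thanks to the isoperimetric inequality, any partition can be refined into thick pieces while at most doubling its perimeter. Thick pieces can then be merged so that only a small fraction of the old perimeter survives, and the new perimeter is controlled by the variation.

The rest of the text has three parts. Section \ref{sec:prelim} collects what we need about BV functions and the Gauss--Green formula. Section \ref{sec:rounding} contains the rounding theorem, which is proved first on discrete networks and then on metric measure spaces. In Section \ref{sec:calib} we combine it with a duality argument to obtain \eqref{eq:main}, and we discuss free boundaries.

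\section{Preliminaries}\label{sec:prelim}

\subsection{BV functions in metric measure spaces}

By a \emph{PI space} we mean a complete metric space $(\X,d)$ with a doubling Borel measure $\nu$ which supports a weak $(1,1)$-Poincar\'e inequality; see \cite{BB}. We denote by $\lambda\ge1$ the dilation constant in that inequality. A constant is \emph{structural} if it depends only on the doubling and Poincar\'e constants, including $\lambda$. Balls in $\X$ are open, $v_B$ is the mean of $v$ over $B$, and $|\nabla v|$ is the slope of a locally Lipschitz function.

A PI space is proper, and the Lebesgue differentiation theorem holds in it. By \cite[Theorem 4.21]{BB} there are structural constants $q>1$ and $C$ such that
\begin{equation}\label{eq:SP}
\Big(\dashint_B|v-v_B|^q\,d\nu\Big)^{1/q}\le Cr\,\dashint_{2\lambda B}|\nabla v|\,d\nu
\end{equation}
for every ball $B$ of radius $r$ and every locally Lipschitz $v$.

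For $v\in L^1_{\rm loc}(\X)$ and $U$ open, $|Dv|(U)$ is the infimum of $\liminf_j\int_U|\nabla v_j|\,d\nu$ over the locally Lipschitz functions $v_j\to v$ in $L^1_{\rm loc}(U)$. We write $v\in BV_{\rm loc}(\X)$ if this is finite for bounded $U$. We use the following results of \cite{Mir}. In this case $|Dv|$ extends to a Radon measure, and
\begin{equation}\label{eq:P}
\int_B|v-v_B|\,d\nu\le Cr\,|Dv|(\lambda B).
\end{equation}
Moreover, a uniformly bounded sequence whose variations are bounded on each bounded set has a subsequence converging in $L^1_{\rm loc}(\X)$. On open subsets of $\R^n$, $|Dv|$ is the usual total variation.

Let $Y$ be a finite-dimensional normed space. We write $u\in BV_{\rm loc}(\X;Y)$ if $\ell\circ u\in BV_{\rm loc}(\X)$ for every $\ell\in Y^*$. In the spirit of \cite{Amb}, we let $|Du|_Y$ be the least measure which dominates $|D(\ell\circ u)|$ for all $\|\ell\|\le1$. It is a Radon measure. The next lemma is standard; we prove it to show that the constant does not depend on $Y$.

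\begin{lemma}\label{lem:vectorP}
There is a structural constant $C$ such that for all $u\in BV_{\rm loc}(\X;Y)$ and all balls $B$ of radius $r$
\[
\int_B\|u-u_B\|\,d\nu\le Cr\,|Du|_Y(3\lambda B).
\]
\end{lemma}

\begin{proof}
Let $z\in B$ be a Lebesgue point and $B_j=B(z,r_j)$, where $r_j=2^{1-j}r$ and $j\ge0$. Then $B\subset B_0$. Each of the norms $\|u_B-u_{B_0}\|$ and $\|u_{B_{j+1}}-u_{B_j}\|$ is attained by some $\ell$ with $\|\ell\|\le 1$. Applying \eqref{eq:P} to $\ell\circ u$ and summing, we get
\[
\|u(z)-u_B\|\le C\sum_{j\ge0}r_j\,\frac{|Du|_Y(B(z,\lambda r_j))}{\nu(B(z,r_j))}.
\]
By Fubini's theorem and doubling, the integral of the $j$-th quotient over $z\in B$ is at most $C|Du|_Y(3\lambda B)$.
\end{proof}

\subsection{Traces and the Gauss--Green formula}\label{sub:GG}

Let $\Omega\subset\R^n$ be a bounded Lipschitz domain with outer normal $\n$. Each $v\in BV(\Omega)$ has a trace $Tv\in L^1(\partial\Omega)$, characterised by
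\[
\lim_{r\to0}\dashint_{\Omega\cap B(x,r)}|v-Tv(x)|\,dy=0\qquad\text{for $\Hn$-a.e. }x\in\partial\Omega.
\]
The operator $T$ is bounded, and by Gagliardo's theorem it maps $W^{1,1}(\Omega)$ onto $L^1(\partial\Omega)$. We refer to \cite{AFP} for the theory of BV functions in $\R^n$.

Let $z\in L^\infty(\Omega;\R^n)$ with $\Div z=0$. Anzellotti \cite{Anz} proved that $z$ has a normal trace $[z\cdot\n]\in L^\infty(\partial\Omega)$, linear in $z$ and bounded by $\|z\|_\infty$. He also proved that for $v\in BV(\Omega)$ the distribution
\[
\langle(z,Dv),\varphi\rangle=-\int_\Omega v\,z\cdot\nabla\varphi\,dx
\]
is a finite measure, equal to $z\cdot\nabla v\,dx$ if $v\in W^{1,1}(\Omega)$, and that
\begin{equation}\label{eq:GG}
(z,Dv)(\Omega)=\int_{\partial\Omega}[z\cdot\n]\,Tv\,d\Hn.
\end{equation}

\section{A rounding theorem on metric measure spaces}\label{sec:rounding}

The main work is done in a discrete setting. Let $(V,\rho)$ be a countable metric space whose bounded subsets are finite, and let $m:V\to(0,\infty)$, regarded as a measure. We write $B[x,r]$ for closed balls in $V$. An \emph{edge} is an unordered pair $xy$ of distinct points with $\rho(x,y)\le1$; we then write $x\sim y$. Its \emph{capacity} is $c(xy)=\min\{m(x),m(y)\}$. The \emph{perimeter} $P(F)$ of a finite set $F$ is the total capacity of the edges with exactly one endpoint in $F$. For a family $\cE$ of sets we put $P(\cE)=\sum_{E\in\cE}P(E)$.

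\begin{definition}\label{def:network}
Let $K\ge2$ and $\alpha=1-1/K$. We call $(V,\rho,m)$ a \emph{$K$-network} if the following holds for every $x\in V$.
\begin{itemize}
\item[(N1)] $m(B[x,1])\le Km(x)$, and $m(B[x,2r])\le Km(B[x,r])$ for all $r>0$.
\item[(N2)] If $r\ge1$, $F\subset B=B[x,r]$ and $m(F)\le m(B)/K$, then
\[
P(F)\ge\frac{m(B)^{1-\alpha}}{Kr}\,m(F)^\alpha.
\]
\end{itemize}
\end{definition}

By (N1), the edges at $x$ have total capacity at most $Km(x)$. Until the end of Subsection \ref{sub:coarea} we fix a $K$-network, and $C$ denotes constants which depend only on $K$.

\subsection{Decomposition into thick sets}

The \emph{size} of a nonempty finite set $E\subset V$ is $s(E)=\diam E+2$. We say that $E$ is \emph{$\theta$-thick} if
\[
m(E\cap B[x,r])\ge\theta\,m(B[x,r])\qquad\text{for all }x\in E,\ 0<r\le s(E).
\]

\begin{lemma}\label{lem:thick}
There is $\theta=\theta(K)>0$ such that every nonempty finite set $F\subset V$ has a partition $\cE$ into $\theta$-thick sets with $P(\cE)\le2P(F)$.
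\end{lemma}

A decomposition of a similar kind, of planar domains into John domains, was obtained by Friedrich \cite{Fri}. Our pieces have less regularity, and they come from a minimisation problem which rewards splitting.

\begin{proof}
For a nonempty finite set $E$, let $w(E)$ be the supremum of $m(B)^{1-\alpha}/(Kr)$ over all balls $B=B[x,r]\supset E$ with $r\ge1$ and $m(E)\le m(B)/K$. If there is no such ball, let $w(E)=0$. Put $\Phi(E)=w(E)m(E)^\alpha$. Then $0\le\Phi(E)\le P(E)$ by (N2), and $w(E')\ge w(E)$ for $\emptyset\ne E'\subset E$.

Let $\cE$ minimise $\sum_{E\in\cE}(2P(E)-\Phi(E))$ among the partitions of $F$. Comparison with $\{F\}$ gives $P(\cE)\le2P(F)$. Fix $E\in\cE$. We show that it is thick.

\emph{Step 1.} Split $E$ into nonempty sets $E_1,E_2$ with $m(E_1)\le m(E_2)$, and let $c(E_1,E_2)$ be the total capacity of the edges between them. We have $P(E_1)+P(E_2)=P(E)+2c(E_1,E_2)$. Moreover,
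\[
m(E)^\alpha-m(E_2)^\alpha\le\alpha\,m(E_2)^{\alpha-1}m(E_1)\le\alpha\,m(E_1)^\alpha.
\]
By the minimality of $\cE$ and the monotonicity of $w$,
\begin{equation}\label{eq:cut}
\begin{split}
4c(E_1,E_2)&\ge\Phi(E_1)+\Phi(E_2)-\Phi(E)\\
&\ge(w(E_1)-\alpha w(E))\,m(E_1)^\alpha\ge\frac{w(E_1)}K\,m(E_1)^\alpha.
\end{split}
\end{equation}

\emph{Step 2.} Let $\theta_1=(16K^4)^{-K}$. We claim that for $x\in E$ and $r>0$
\begin{equation}\label{eq:half}
m(E\cap B[x,r])\le\tfrac12m(E)\ \Longrightarrow\ m(E\cap B[x,r])\ge\theta_1m(B[x,r]).
\end{equation}
Put $b=m(B[x,r])$. If $r<1$, then $m(x)\ge b/K$ by (N1). So we may assume that $r\ge1$ and $m(E\cap B[x,r])\le b/K$.

Let $v_j=m(E\cap B[x,j])$. For an integer $0\le j<\lfloor r\rfloor$ we apply \eqref{eq:cut} to $E_1=E\cap B[x,j]$, for which $w(E_1)\ge b^{1-\alpha}/(Kr)$. Every edge from $E_1$ to $E_2$ ends in $B[x,j+1]$, so
\[
c(E_1,E_2)\le K\min\{v_j,\,v_{j+1}-v_j\}.
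\]
Hence $av_j^\alpha\le\min\{v_j,v_{j+1}-v_j\}$, where $a=b^{1-\alpha}/(4K^3r)$. It follows that
\[
v_{j+1}^{1-\alpha}\ge(v_j+av_j^\alpha)^{1-\alpha}\ge v_j^{1-\alpha}+(1-\alpha)\,av_j^\alpha(2v_j)^{-\alpha}\ge v_j^{1-\alpha}+\frac a{2K}.
\]
Summing these $\lfloor r\rfloor\ge r/2$ inequalities, we get $v_{\lfloor r\rfloor}^{1-\alpha}\ge b^{1-\alpha}/(16K^4)$. This is \eqref{eq:half}.

\emph{Step 3.} A singleton is $K^{-2}$-thick by (N1). Otherwise, take two points of $E$ at distance $\delta=\diam E$. The balls of radius $\delta/3$ around them are disjoint, so one of them, say $B[x_1,\delta/3]$, contains at most half of the mass of $E$. By \eqref{eq:half} and (N1), for every $x\in E$
\[
m(E)\ge\theta_1m(B[x_1,\delta/3])\ge\frac1C\,m(B[x_1,2\delta+2])\ge\frac1C\,m(B[x,s(E)]).
\]
Now let $0<r\le s(E)$. Either \eqref{eq:half} applies, or
\[
m(E\cap B[x,r])>\tfrac12m(E)\ge m(B[x,r])/(2C).\qedhere
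\]
\end{proof}

From now on $\theta$ is this constant. Two disjoint sets \emph{touch} if an edge joins them. A thick set may touch arbitrarily many others. The next lemma says that, after discarding a few sets, each remaining one depends on boundedly many earlier ones, and that neighbours agree on these.

\begin{lemma}\label{lem:order}
There is $N=N(K)$ with the following property. Let $\cE$ be a finite family of disjoint $\theta$-thick sets. Then there are a linear order on $\cE$, a random subfamily $\cS\subset\cE$, and random families $R(E)\subset\cS$ for $E\in\cS$, such that:
\begin{itemize}
\item[(a)] each $E\in\cE$ lies outside $\cS$ with probability at most $1/32$;
\item[(b)] $R(E)$ has at most $N$ elements, and the last of them is $E$;
\item[(c)] if $E,F\in\cS$ touch and $F<E$, then $R(F)=\{G\in R(E):G\le F\}$.
\end{itemize}
\end{lemma}

Step 1 below is a form of the shifting technique for fat objects (compare \cite{EJS}), and uses random partitions by balls as in \cite{CKR}. Step 2 is the layering argument by which Dvo\v r\'ak and Sereni \cite{DS} pass from bounded treewidth to bounded treedepth.

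\begin{proof}
Let $j(E)$ be the least integer with $s(E)\le2^{j(E)}$, and let $J=\max_{E\in\cE} j(E)$. We order $\cE$ so that $F<E$ implies $j(F)\ge j(E)$. The set $E^+=\{y:\dist(y,E)\le1\}$ has diameter at most $2^{j(E)}$.

\emph{Step 1.} Let $L\ge1$. For $1\le i\le J$, enumerate a maximal $L2^i$-separated subset of $V$, and choose $t_i$ uniformly in $[L2^i,2L2^i]$. Assign each point of $V$ to the first centre $z$ for which it lies in $B[z,t_i]$. This gives a partition $\mathcal P_i$ of $V$ into classes of diameter at most $4L2^i$.

Let $i\ge j(E)$. If $\mathcal P_i$ splits $E^+$, then for some centre $z$
\[
\min_{E^+}\rho(z,\cdot)\le t_i<\max_{E^+}\rho(z,\cdot).
\]
By doubling, this is possible for at most $C$ centres. For each of them it has probability at most $2^{j(E)-i}/L$. Let $\cS_1$ consist of the sets $E$ for which no $\mathcal P_i$ with $j(E)\le i\le J$ splits $E^+$. Fixing $L=L(K)$ large, we get $\mathbb P(E\notin\cS_1)\le2C/L\le1/64$.

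For $E\in\cS_1$, let $Q(E)$ be the intersection of the classes of $\mathcal P_{j(E)},\dots,\mathcal P_J$ which contain $E^+$. For $E,F\in\cS_1$ we write $E\to F$ if $F<E$ and $F$ meets $Q(E)$. This relation has three properties.
\begin{itemize}
\item[(i)] If $E,F$ touch and $F<E$, then $E\to F$.
\item[(ii)] If $E\to F$, $E\to G$ and $G<F$, then $F\to G$.
\item[(iii)] Each $E$ has at most $W=W(K)$ out-neighbours, that is, sets $F$ with $E\to F$.
\end{itemize}
Property (i) holds because $E^+\subset Q(E)$. If $E\to F$, then $Q(E)$ and $Q(F)$ intersect and $j(F)\ge j(E)$. Hence $Q(E)\subset Q(F)$, which gives (ii).

For (iii), let $j=j(E)$ and $x\in E$. For each out-neighbour $F$ pick $x_F\in F\cap Q(E)$. Since $s(F)>2^{j-1}$ and $\rho(x,x_F)\le4L2^j$, thickness and doubling give
\[
m(F\cap B[x_F,2^{j-1}])\ge\theta\,m(B[x_F,2^{j-1}])\ge\frac1C\,m(B[x,5L2^j]).
\]
The sets on the left are disjoint subsets of the ball on the right, so there are at most $C$ of them.

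\emph{Step 2.} Fix an integer $p\ge2$. Consider any finite ordered set with a relation $\to$ which points to earlier elements, satisfies (ii), and has out-degrees at most $W$. We claim that it has a random subset, omitting each element with probability at most $W/p$, in which every directed path has at most $p^W$ vertices.

We use induction on $W$, the case $W=0$ being trivial. Put $\beta(E)=0$ if $E$ has no out-neighbour. Otherwise let $E^*$ be its first out-neighbour and put $\beta(E)=\beta(E^*)+1$. Then
\begin{equation}\label{eq:layers}
E\to F\quad\Longrightarrow\quad\beta(E)-1\le\beta(F)\le\beta(E).
\end{equation}
This follows by induction along the order. It is clear if $F=E^*$. Otherwise $F\to E^*$ by (ii), and so $\beta(E^*)\le\beta(F)\le\beta(E^*)+1$.

On each level set of $\beta$, the induced relation satisfies (ii). Its out-degrees are at most $W-1$, because $E^*$ is on a different level from $E$. Apply the inductive hypothesis to each level set. In addition, omit all $E$ for which $\beta(E)$ lies in a uniformly chosen residue class modulo $p$. Each element is omitted with probability at most $(W-1)/p+1/p$. By \eqref{eq:layers}, a surviving directed path runs monotonically through at most $p$ levels, and it has at most $p^{W-1}$ vertices in each. The claim follows.

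\emph{Step 3.} Apply Step 2 to $\cS_1$ with $p=64W$, and call the result $\cS$. Then (a) holds. Let $R(E)$ consist of $E$ and all sets which can be reached from $E$ by a directed path in $\cS$. Then (b) holds with $N=(W+1)^{p^W}$.

By (i), it remains to prove the identity in (c) whenever $E,F\in\cS$ and $E\to F$. We use induction on $E$ along the order. The inclusion $\subset$ is clear. Let $G\in R(E)$ with $G\le F$. Then $G\in R(F')$ for some $F'\in\cS$ with $E\to F'$. If $F'=F$ we are done. If $F'<F$, then $F\to F'$ by (ii), so $G\in R(F)$. If $F'>F$, then $F'\to F$ by (ii), and the inductive hypothesis for $F'$ gives $G\in R(F)$.
\end{proof}

\subsection{A coarea inequality on networks}\label{sub:coarea}

Let $(Y,d_Y)$ be any metric space. For a finite set $A\subset V$ and $u:A\to Y$ we put
\[
\Var(u,A)=\sum_{xy\subset A}c(xy)\,d_Y(u(x),u(y)),
\]
the sum being over the edges with both endpoints in $A$. For real-valued $u$, the next result follows by cutting along level sets. Its content is that the constant does not depend on $Y$.

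\begin{theorem}\label{thm:coarea}
Let $A\subset V$ be finite and nonempty, $u:A\to Y$ and $h>0$. Then $A$ has a partition $\cE$ such that $\diam u(E)\le h$ for all $E\in\cE$ and
\[
P(\cE)\le2P(A)+\frac Ch\Var(u,A).
\]
\end{theorem}

\begin{proof}
Let $\Pi(h)$ be the least value of $P(\cE)$ over the partitions of $A$ with $\diam u(E)\le h$ for all $E\in\cE$. Using singletons, we see that $\Pi(h)\le Km(A)$. We claim that
\begin{equation}\label{eq:selfimprove}
\Pi(4h)\le P(A)+\frac18\,\Pi(h)+\frac{2N}h\Var(u,A).
\end{equation}

Take an optimal partition for $\Pi(h)$ and apply Lemma \ref{lem:thick} to each of its members. We obtain a partition $\cE$ of $A$ into $\theta$-thick sets with $\diam u(E)\le h$ and $P(\cE)\le2\Pi(h)$. Let $\cS$ and $R(\cdot)$ be given by Lemma \ref{lem:order}. Fix a point $y_E\in u(E)$ for each $E\in\cE$. Choose $t$ uniformly in $[h,2h]$, independently of the other choices.

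For $x\in E\in\cS$, let $\gamma(x)$ be the first $G\in R(E)$ with $d_Y(u(x),y_G)\le t$. It exists, because $G=E$ satisfies this inequality. Let $\cE'$ be the partition of $A$ formed by the members of $\cE\setminus\cS$ and the nonempty fibres of $\gamma$. On each of its members the oscillation of $u$ is at most $4h$.

The perimeter $P(\cE')$ equals $P(A)$ plus twice the capacity of the edges in $A$ which join different members of $\cE'$. Those which leave a member of $\cE\setminus\cS$ have total capacity at most $\sum_{E\notin\cS}P(E)$. By (a), the expectation of this sum is at most $\Pi(h)/16$.

Every other such edge joins some $x\in E$ to some $x'\in F$, where $E,F\in\cS$ and, say, $F\le E$. By (c), $R(F)$ is an initial segment of $R(E)$. Suppose that for no $G\in R(F)$ the number $t$ lies between $d_Y(u(x),y_G)$ and $d_Y(u(x'),y_G)$. Then the same elements of $R(F)$ qualify for $x$ and for $x'$, and $F$ is one of them. Hence $\gamma(x)=\gamma(x')$. By (b), conditionally on $\cS$ and $R(\cdot)$,
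\[
\mathbb P(\gamma(x)\ne\gamma(x'))\le\frac Nh\,d_Y(u(x),u(x')).
\]
Thus the expectation of $P(\cE')$ is at most the right hand side of \eqref{eq:selfimprove}, and the claim is proved.

We now apply \eqref{eq:selfimprove} with $h/4,h/16,\dots$ in place of $h$. Since $\Pi$ is bounded, we obtain
\[
\Pi(h)\le\sum_{j\ge0}8^{-j}\Big(P(A)+\frac{8N4^j}h\Var(u,A)\Big)=\frac87P(A)+\frac{16N}h\Var(u,A).\qedhere
\]
\end{proof}

To round a function to a finite set $M$, we apply Theorem \ref{thm:coarea} at each point on the scale of the distance to $M$. This use of scales is the one of \cite{CKR}; see also \cite{LN}.

\begin{proposition}\label{prop:discrete}
Let $M\subset Y$ be finite and nonempty, and let $u:V\to Y$ be such that $A=\{x:u(x)\notin M\}$ is finite. Then there is $f:V\to M$ with $d_Y(f(x),u(x))\le3\dist(u(x),M)$ for all $x\in V$ and
\[
\sum_{xy\text{ meets }A}c(xy)\,d_Y(f(x),f(y))\le C\sum_{xy\text{ meets }A}c(xy)\,d_Y(u(x),u(y)).
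\]
\end{proposition}

\begin{proof}
Let $\Sigma$ be the sum on the right, and $r(x)=\dist(u(x),M)$. Choose $\tau$ uniformly in $[0,1)$. For $x\in A$, let $h(x)$ be the largest number of the form $2^{j+\tau}$, $j\in\mathbb Z$, which does not exceed $r(x)$. Put $h=0$ outside $A$. Then $h\le r\le2h$, and $h(x)$ is a nondecreasing function of $r(x)$ with expectation $r(x)/(2\ln2)$. Therefore
\[
\mathbb E|h(x)-h(y)|\le|r(x)-r(y)|\le d_Y(u(x),u(y)),
\]
and we can fix $\tau$ so that $\sum_{xy}c(xy)|h(x)-h(y)|\le\Sigma$.

For each positive value $a$ of $h$, let $A_a=\{h=a\}$. If $h(x)\ne h(y)$, then one of these numbers is at least twice the other, so $h(x)+h(y)\le3|h(x)-h(y)|$. Hence
\begin{equation}\label{eq:shells}
\sum_aa\,P(A_a)=\sum_{xy:\ h(x)\ne h(y)}c(xy)\,(h(x)+h(y))\le3\Sigma.
\end{equation}

Let $\cE_a$ be the partition of $A_a$ given by Theorem \ref{thm:coarea} at scale $a$. In each $E\in\cE_a$ choose a point $x_E$, and let $f$ on $E$ be a point of $M$ nearest to $u(x_E)$. Put $f=u$ outside $A$. Then $d_Y(f(x),u(x))\le3h(x)\le3r(x)$ for every $x$.

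An edge inside one of the sets $E$ contributes nothing to the sum for $f$. For the other edges we use
\[
d_Y(f(x),f(y))\le d_Y(u(x),u(y))+3h(x)+3h(y).
\]
So the sum for $f$ is at most
\[
\Sigma+3\sum_aa\,P(\cE_a)\le\Sigma+6\sum_aa\,P(A_a)+C\sum_a\Var(u,A_a).
\]
By \eqref{eq:shells}, this is at most $C\Sigma$.
\end{proof}

\subsection{Rounding of BV functions}

We can now prove the main result of this section. Note that the rounded function agrees with $u$ wherever $u$ already takes values in $M$.

\begin{theorem}\label{thm:rounding}
Let $(\X,d,\nu)$ be a PI space. There is a structural constant $C$ with the following property. Let $Y$ be a finite-dimensional normed space, $M\subset Y$ a nonempty finite set and $S\subset\X$ a compact set. Let $u\in BV_{\rm loc}(\X;Y)$ satisfy $u\in M$ a.e.\ outside $S$. Then there is $f\in BV_{\rm loc}(\X;Y)$ such that
\[
f\in M\quad\text{and}\quad\|f-u\|\le3\dist(u,M)\quad\text{a.e.},\qquad|Df|_Y(S)\le C\,|Du|_Y(S).
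\]
\end{theorem}

\begin{proof}
All constants in this proof are structural.

\emph{Step 1: the network.} Given $\varepsilon>0$, let $V$ be a maximal $\varepsilon$-separated subset of $\X$. The balls $B_x=B(x,\varepsilon)$, $x\in V$, cover $\X$, and the balls $B(x,\varepsilon/2)$ are disjoint. Put $\rho=d/(4\varepsilon)$ and $m(x)=\nu(B_x)$. By doubling, each point has at most $C$ neighbours, $m(x)\le Cc(xy)$ for $y\sim x$, and $m(B[x,r])$ is comparable to $\nu(B(x,\varepsilon(1+r)))$. Thus (N1) holds for all large $K$.

Normalising the functions $(2-d(\cdot,x)/\varepsilon)_+$ by their sum, we get a partition of unity $(\varphi_x)_{x\in V}$. Each $\varphi_x$ is $C/\varepsilon$-Lipschitz, vanishes outside $B(x,2\varepsilon)$, and is at least $1/C$ on $B_x$. For a function $a$ on $V$ with values in a normed space, let
\[
\hat a=\sum_xa(x)\varphi_x,\qquad G_a=\frac1\varepsilon\sum_x\chi_{B_x}\sum_{y\sim x}\|a(y)-a(x)\|.
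\]
On $B_x$ we have $\hat a-a(x)=\sum_{y\sim x}(a(y)-a(x))\varphi_y$. Hence, for $\|\ell\|\le1$,
\begin{equation}\label{eq:interp}
\|\hat a-a(x)\|\le\varepsilon G_a\ \text{ on }B_x,\qquad|\nabla(\ell\circ\hat a)|\le CG_a\ \text{ on }\X.
\end{equation}
Moreover, for every open set $U$
\begin{equation}\label{eq:G}
\int_UG_a\,d\nu\le\frac C\varepsilon\sum c(xy)\,\|a(x)-a(y)\|,
\end{equation}
where the sum is over the edges with an endpoint within distance $\varepsilon$ of $U$.

To check (N2), let $F\subset B=B[x,r]$ with $r\ge1$ and $m(F)\le m(B)/K$. Let $a=\chi_F$ and $B'=B(x,6\varepsilon r)$. The set $\{\hat a\ne0\}$ lies in $B'$ and has measure at most $Cm(F)$. This is at most $\nu(B')/2$ if $K$ is large, and then $\|\hat a\|_{L^q(B')}\le3\|\hat a-\hat a_{B'}\|_{L^q(B')}$. Also, $\hat a\ge1/C$ on a set of measure at least $m(F)/C$. From \eqref{eq:SP}, \eqref{eq:interp} and \eqref{eq:G} we get
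\[
\Big(\frac{m(F)}{m(B)}\Big)^{1/q}\le Cr\,\frac{P(F)}{m(B)}.
\]
This implies (N2) when $K\ge C$ and $1-1/K\ge1/q$. So $(V,\rho,m)$ is a $K$-network for a structural $K$, independent of $\varepsilon$.

\emph{Step 2: discretisation of $u$.} For $x\in V$, the points $z\in B_x$ with
\begin{equation}\label{eq:sample}
\|u(z)-u_{B_x}\|\le\dashint_{B_x}\|u-u_{B_x}\|\,d\nu
\end{equation}
form a set of positive measure. Choose one of them, with $u(z)\in M$ if $B_x\cap S=\emptyset$, and put $a_\varepsilon(x)=u(z)$. If $x\sim y$, then $B_x\cup B_y\subset B(x,5\varepsilon)$. By \eqref{eq:sample} and Lemma \ref{lem:vectorP},
\begin{equation}\label{eq:edge}
c(xy)\,\|a_\varepsilon(x)-a_\varepsilon(y)\|\le C\varepsilon\,|Du|_Y(B(x,15\lambda\varepsilon)).
\end{equation}

The set $A=\{a_\varepsilon\notin M\}$ lies within distance $\varepsilon$ of $S$, so it is finite. Let $b_\varepsilon:V\to M$ be the rounding of $a_\varepsilon$ given by Proposition \ref{prop:discrete}. It equals $a_\varepsilon$ at both ends of every edge which does not meet $A$. We combine \eqref{eq:G}, Proposition \ref{prop:discrete} and \eqref{eq:edge}, and use the bounded overlap of the balls $B(x,15\lambda\varepsilon)$. For every bounded open set $U\supset S$ this gives
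\begin{equation}\label{eq:energy}
\int_UG_{b_\varepsilon}\,d\nu\le C\,|Du|_Y(\{z:\dist(z,U)<C\varepsilon\}).
\end{equation}

\emph{Step 3: passage to the limit.} The functions $\hat b_\varepsilon$ take values in $\conv M$. By \eqref{eq:interp} and \eqref{eq:energy}, there is a sequence $\varepsilon\to0$ along which $\hat b_\varepsilon\to f$ in $L^1_{\rm loc}$ and a.e., and $G_{b_\varepsilon}\nu$ converges weakly$^*$ to a Radon measure $\mu$. Since $\dist(\hat b_\varepsilon,M)\le\varepsilon G_{b_\varepsilon}\to0$ in $L^1_{\rm loc}$, we have $f\in M$ a.e.

For $\|\ell\|\le1$ and $U$ bounded and open, \eqref{eq:interp} yields $|D(\ell\circ f)|(U)\le C\mu(\overline U)$. Letting $U$ shrink to a compact set and using inner regularity, we get $|D(\ell\circ f)|\le C\mu$ as measures. Hence $|Df|_Y\le C\mu$. If $U\supset S$, then \eqref{eq:energy} gives $\mu(S)\le\mu(U)\le C|Du|_Y(\overline U)$. Letting $U$ shrink to $S$, we conclude that $|Df|_Y(S)\le C|Du|_Y(S)$.

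Finally, let $z$ be a Lebesgue point of $u$ at which $\hat b_\varepsilon(z)\to f(z)$. If $\varphi_x(z)\ne0$, then $B_x\subset B(z,3\varepsilon)$, and by \eqref{eq:sample}
\[
\|a_\varepsilon(x)-u(z)\|\le C\dashint_{B(z,3\varepsilon)}\|u-u(z)\|\,d\nu=:\omega_\varepsilon\to0.
\]
Thus $\|b_\varepsilon(x)-u(z)\|\le3\dist(u(z),M)+4\omega_\varepsilon$. The same bound holds for the convex combination $\hat b_\varepsilon(z)$, and we let $\varepsilon\to0$.
\end{proof}

\section{Paired calibrations of minimal partitions}\label{sec:calib}

In this section $n\ge2$, $\Omega\subset\R^n$ is a bounded connected Lipschitz domain, and $\sigma$ is a metric on $\{1,\dots,k\}$ with $k\ge2$. The datum $g:\Gamma\to\{1,\dots,k\}$ is a Borel function on a Borel set $\Gamma\subset\partial\Omega$. The rest of the boundary is free. Problem \eqref{eq:problem} is the case $\Gamma=\partial\Omega$.

Let $e_1,\dots,e_{k-1}$ be the standard basis of $Y=\R^{k-1}$, let $e_k=0$, and let $M=\{e_1,\dots,e_k\}$. We give $Y$ the Kantorovich--Rubinstein norm
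\[
\|a\|=\max\Big\{\sum_{i<k}\ell_ia_i:\ \ell\in\R^k,\ \ell_k=0,\ |\ell_i-\ell_j|\le\sigma_{ij}\Big\}.
\]
The choice $\ell_h=\sigma_{hj}-\sigma_{kj}$ shows that $\|e_i-e_j\|=\sigma_{ij}$. Similarly, let $Z$ be the set of all $z\in(\R^n)^k$ with $z_k=0$ and $|z_i-z_j|\le\sigma_{ij}$. For $p\in(\R^n)^{k-1}$ put
\[
\Psi(p)=\max_{z\in Z}\sum_{i<k}z_i\cdot p_i.
\]
This is a norm with dual unit ball $Z$. If $|\xi|=1$, then $(\ell_i\xi)_i\in Z$ for every $\ell$ as above, and $(z_i\cdot\xi)_i$ is such an $\ell$ for every $z\in Z$. Consequently,
\begin{equation}\label{eq:Psi}
\Psi(a\otimes\xi)=\|a\|\,|\xi|,\qquad\Big|\sum_{i<k}\ell_ip_i\Big|\le\Psi(p)\quad\text{for }\|\ell\|\le1.
\end{equation}
For $u\in BV(\Omega;Y)$ we let $\Psi(Du)$ be the total variation of $Du$ in the norm $\Psi$. By \eqref{eq:Psi}, $|Du|_Y\le\Psi(Du)$.

We identify a partition $(E_1,\dots,E_k)$ of $\Omega$ into sets of finite perimeter with $f=\sum_ie_i\chi_{E_i}\in BV(\Omega;M)$. The measure $Df$ is concentrated on the interfaces. On the one between $E_i$ and $E_j$, its density is $(e_i-e_j)\otimes\xi$ with $|\xi|=1$. Hence
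\[
\Psi(Df)(\Omega)=|Df|_Y(\Omega)=\sum_{i<j}\sigma_{ij}\,\Hn(\Omega\cap\partial^*E_i\cap\partial^*E_j).
\]
We call $u\in BV(\Omega;Y)$ \emph{admissible} if $Tu=e_g$ a.e.\ on $\Gamma$, and we set
\begin{align*}
\Min&=\inf\{\Psi(Df)(\Omega):f\in BV(\Omega;M)\text{ admissible}\},\\
\Rel&=\inf\{\Psi(Du)(\Omega):u\in BV(\Omega;\conv M)\text{ admissible}\}.
\end{align*}
The second problem is the relaxation of \cite{CCP}.

\begin{definition}
A \emph{paired calibration} is a system $z=(z_1,\dots,z_k)$ of vector fields in $L^\infty(\Omega;\R^n)$ such that for all $i,j$
\[
\Div z_i=0,\qquad|z_i-z_j|\le\sigma_{ij}\ \text{ a.e.\ in }\Omega,\qquad[z_i\cdot\n]=0\ \text{ a.e.\ on }\partial\Omega\setminus\Gamma.
\]
Its \emph{flux} is $\mathcal F(z)=\sum_i\int_{\{g=i\}}[z_i\cdot\n]\,d\Hn$. We denote by $\Cal$ the supremum of the fluxes.
\end{definition}

By \eqref{eq:GG} with $v=1$, subtracting $z_k$ from all the fields does not change the flux. So we may always assume that $z\in Z$ a.e.

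The following duality is known in various forms \cite{Br2,CCP}. We dualise over $W^{1,1}$ and identify the boundary term by the Gauss--Green formula, as is done for the scalar least gradient problem in \cite{GM}.

\begin{proposition}\label{prop:duality}
We have $\Cal\le\Rel\le\Min$. The supremum $\Cal$ is attained, and
\begin{equation}\label{eq:dual}
\Cal=\inf\Big\{\int_\Omega\Psi(\nabla u)\,dx:\ u\in W^{1,1}(\Omega;Y)\text{ admissible}\Big\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $z$ be a paired calibration with values in $Z$, let $u\in BV(\Omega;Y)$, and let $0\le\varphi\in C_c^\infty(\Omega)$. For small $\delta$, the mollified fields $z_i^\delta$ are divergence-free near the support of $\varphi$, and $z^\delta\in Z$ there. Hence
\[
\sum_{i<k}\langle(z_i,Du_i),\varphi\rangle=\lim_{\delta\to0}\sum_{i<k}\int_\Omega\varphi\,z_i^\delta\cdot dDu_i\le\int_\Omega\varphi\,d\Psi(Du).
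\]
By \eqref{eq:GG}, it follows that
\begin{equation}\label{eq:weak}
\sum_{i<k}\int_\Gamma[z_i\cdot\n]\,Tu_i\,d\Hn\le\Psi(Du)(\Omega).
\end{equation}
If $u$ is admissible, the left hand side is $\mathcal F(z)$. This proves $\Cal\le\Rel$ and the inequality $\le$ in \eqref{eq:dual}. Clearly $\Rel\le\Min$.

By Gagliardo's theorem there is an admissible $u^0\in W^{1,1}(\Omega;Y)$. Consider $L^1(\Omega;(\R^n)^{k-1})$ with the norm $\int_\Omega\Psi$, and its subspace
\[
H=\{\nabla v:\ v\in W^{1,1}(\Omega;Y),\ Tv=0\text{ a.e.\ on }\Gamma\}.
\]
The infimum $I$ in \eqref{eq:dual} is the distance from $\nabla u^0$ to $H$. By the Hahn--Banach theorem, there is a measurable $z:\Omega\to Z$ which annihilates $H$ and satisfies $\sum_{i<k}\int_\Omega z_i\cdot\nabla u_i^0\,dx=I$. Testing with compactly supported $v$ gives $\Div z_i=0$. Then \eqref{eq:GG} and the surjectivity of the trace give $[z_i\cdot\n]=0$ a.e.\ on $\partial\Omega\setminus\Gamma$. So $z$ is a paired calibration, and $\mathcal F(z)=I$ by \eqref{eq:GG}.
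\end{proof}

We come to the main result of the paper.

\begin{theorem}\label{thm:main}
{\rm(i)} For every $n\ge2$ there is a constant $C(n)$ such that, for all $\Omega$, $k$, $\sigma$ and $g$ with $\Gamma=\partial\Omega$,
\[
\Cal\le\Rel\le\Min\le C(n)\,\Cal.
\]
In particular, there is a paired calibration with flux at least $\Min/C(n)$.

{\rm(ii)} For an arbitrary $\Gamma\subset\partial\Omega$, the same holds with a constant $C(\Omega)$ which does not depend on $k$, $\sigma$, $\Gamma$ and $g$.
\end{theorem}

\begin{proof}
Let $u\in W^{1,1}(\Omega;Y)$ be admissible. We will find $f\in BV(\Omega;M)$ with
\begin{equation}\label{eq:goal}
\|f-u\|\le3\dist(u,M)\ \text{ a.e.\ in }\Omega,\qquad|Df|_Y(\Omega)\le C\int_\Omega\Psi(\nabla u)\,dx.
\end{equation}
This is enough. Indeed, the first condition gives $\|f-e_i\|\le4\|u-e_i\|$ a.e.\ for each $i$. So $Tf=e_i$ at a.e.\ boundary point where $Tu=e_i$, and $f$ is admissible. The second condition and Proposition \ref{prop:duality} then give $\Min\le C\,\Cal$.

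(i) Extend $u$ to $v\in W^{1,1}(\R^n;Y)$. By the coarea formula, there is $t\in(\frac12,\frac34)$ such that all the sets $\{v_i>t\}$, $i<k$, have finite perimeter. Let $\bar g(x)=e_i$, where $i$ is the first index with $v_i(x)>t$, and let $\bar g(x)=e_k$ if there is none. Then $\bar g\in BV(\R^n;M)$, and $\bar g=e_j$ wherever $|v-e_j|<\frac14$. Since $v$ has trace $e_g$ on $\partial\Omega$ from both sides, so has $\bar g$.

Let $\tilde u=u$ in $\Omega$ and $\tilde u=\bar g$ outside $\Omega$. The two traces on $\partial\Omega$ agree. Hence $\tilde u\in BV(\R^n;Y)$ and $|D\tilde u|_Y(\partial\Omega)=0$, so that
\[
|D\tilde u|_Y(\overline\Omega)\le\int_\Omega\Psi(\nabla u)\,dx.
\]
Apply Theorem \ref{thm:rounding} to $\tilde u$, with $\X=\R^n$ and $S=\overline\Omega$. The restriction of the rounded function to $\Omega$ satisfies \eqref{eq:goal}, with $C$ depending only on $n$.

(ii) A bounded Lipschitz domain is a uniform domain. Therefore $\X=\overline\Omega$, with the Euclidean distance and the Lebesgue measure, is a PI space (see \cite{BS}). Lipschitz functions on $\overline\Omega$ are dense in $W^{1,1}(\Omega)$. So $u\in BV_{\rm loc}(\X;Y)$, and $|Du|_Y\le\Psi(\nabla u)\,dx$ on $\X$ by \eqref{eq:Psi}. Theorem \ref{thm:rounding} with $S=\X$ gives \eqref{eq:goal}, with $C$ depending only on $\Omega$.
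\end{proof}

\begin{remark}
The boundary condition is often imposed in a relaxed form, by minimising
\[
\Psi(Df)(\Omega)+\int_\Gamma\|Tf-e_g\|\,d\Hn
\]
over all partitions. Since $|[(z_i-z_j)\cdot\n]|\le\sigma_{ij}$, inequality \eqref{eq:weak} shows that this minimum lies between $\Cal$ and $\Min$. So Theorem \ref{thm:main} holds for it as well. $\blacksquare$
\end{remark}

We finish by showing that the two parts of Theorem \ref{thm:main} cannot be merged. Let $G$ be a finite graph with capacities $c(vw)>0$, whose vertex set contains $\{1,\dots,k\}$. Put
\[
{\rm OPT}=\min_a\sum_{vw}c(vw)\,\|a(v)-a(w)\|,
\]
where $a$ maps the vertices to $M$ and $a(i)=e_i$ for $1\le i\le k$. Define ${\rm LP}$ in the same way, with $\conv M$ in place of $M$. These are the values of the $0$-extension problem and of its earthmover relaxation. It is proved in \cite{KKMR} that, for a universal $c_0>0$ and arbitrarily large $k$, there are $G$ and $\sigma$ with
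\begin{equation}\label{eq:KKMR}
{\rm OPT}\ge c_0\sqrt{\log k}\;{\rm LP}>0.
\end{equation}

\begin{theorem}\label{thm:free}
Let $n\ge3$. For arbitrarily large $k$ there are $\sigma$, $\Omega$, $\Gamma$ and $g$ such that
\[
\Min>\frac{c_0}2\sqrt{\log k}\;\Rel\ge\frac{c_0}2\sqrt{\log k}\;\Cal.
\]
\end{theorem}

\begin{proof}
Take $G$ and $\sigma$ as in \eqref{eq:KKMR}. Adding edges of very small capacity, we may assume that $G$ is connected and that ${\rm OPT}>\frac{c_0}2\sqrt{\log k}\,{\rm LP}$.

Place the vertices at points of $\R^n$ in general position, so that the segments representing the edges meet only at their endpoints. Let $U_v$ be the open ball of radius $\delta$ centred at the vertex $v$. Take $\delta$ so small that the closed balls are disjoint and each segment meets only two of them. Shorten each segment by $\delta/2$ at both ends. Let $Z_{vw}$ be the open circular cylinder whose axis is the shortened segment and whose cross-section has area $\eta\,c(vw)$.

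For small $\eta$ the cylinders are disjoint, and the union $\Omega$ of all the balls and cylinders is a Lipschitz domain. For $1\le i\le k$, fix a spherical cap $\Gamma_i\subset\partial U_i$ at positive distance from the segments. Let $\Gamma=\bigcup_i\Gamma_i$ and $g=i$ on $\Gamma_i$.

Let $a$ attain ${\rm LP}$. Define $u=a(v)$ on $U_v$ and on the halves of the cylinders adjacent to $U_v$. Then $u$ is admissible, and \eqref{eq:Psi} gives $\Rel\le\eta\,{\rm LP}$.

Now let $f$ be an admissible partition with energy at most $\eta({\rm OPT}+1)$. The constants below do not depend on $\eta$ or $f$. Let $b(v)\in M$ be the value which $f$ takes on the largest part of $U_v$. By the relative isoperimetric inequality in $U_v$,
\begin{equation}\label{eq:majority}
|U_v\cap\{f\ne b(v)\}|\le C\eta^{n/(n-1)}.
\end{equation}
The trace inequality in $U_i$ gives $\int_{\Gamma_i}\|e_i-b(i)\|\,d\Hn\le C\eta$. Hence $b(i)=e_i$ for small $\eta$.

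Each segment in $Z_{vw}$ joining the two bases parallel to the axis has length at least $\delta/4$ in each of $U_v$ and $U_w$. By \eqref{eq:majority} and Fubini's theorem, $f$ takes both values $b(v)$ and $b(w)$ on sets of positive length in such a segment, except for a set of base points of area $O(\eta^{n/(n-1)})$. Choose $\ell$ of norm at most one with $\ell(b(v)-b(w))=\|b(v)-b(w)\|$. Slicing $\ell\circ f$ along these segments, we get
\[
|Df|_Y(Z_{vw})\ge\big(\eta\,c(vw)-C\eta^{n/(n-1)}\big)\,\|b(v)-b(w)\|.
\]
Summing over the edges, we conclude that $\Min\ge\eta\,{\rm OPT}-C\eta^{n/(n-1)}$. The theorem follows by taking $\eta$ small.
\end{proof}

\end{document}
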